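# Besov regularity of random wavelet series without moment assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horst, Jahn and Voigtlaender characterized the Besov regularity of random wavelet series on $\mathbb R^d$ under integrability assumptions on the coefficient law. We remove these assumptions. For every nondegenerate law and all $0<p,q\le\infty$, we give necessary and sufficient conditions for almost sure membership in $B^s_{p,q}(\mathbb R^d)$, for finite moments of the norm, and for finite exponential moments. We also treat sparse (Bernoulli) series, for which exponential integrability has an additional threshold.

## 1. Setting and previous results

Fix $d\in\mathbb N$, $s\in\mathbb R$ and $p,q\in(0,\infty]$, and write $B=B^s_{p,q}(\mathbb R^d)$. Let $(\Psi_i)_{i\in J}$ be the orthonormal Daubechies basis used in [HJV], of smoothness greater than $\max\{s,\,d(1/p-1)_+-s\}$. An index $i$ consists of a scale $j\ge0$, a shift $m\in\mathbb Z^d$, and one of at most $2^d$ types. Let $J_j$ be the set of indices of scale $j$, and put $\omega_i=1+2^{-j}\|m\|_\infty$.

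For $\alpha,\beta,\gamma,\theta\in\mathbb R$ and $\mu,\nu\le0$, consider
$$
f=\sum_{i\in J}2^{j\alpha}(j+1)^\theta\,\omega_i^{\beta_j}\,\lambda_i\xi_i\,\Psi_i,
\qquad \beta_0=\gamma,\quad \beta_j=\beta\ \ (j\ge1).
$$
The $\xi_i$ are copies of a real random variable $X$, the $\lambda_i$ are Bernoulli variables with means $\varrho_i=2^{j\mu}\omega_i^\nu$, and all are independent. The *Besov prior* of [HJV] is the case $\mu=\nu=0$. Their *Besov–Bernoulli prior* is the case $\theta=0$.

"$f\in B$" means that the series converges unconditionally in $\mathcal S'$ to an element of $B$. Otherwise we set $\|f\|_B=\infty$. Throughout, $0<r<\infty$, and $Z\in\mathrm{Exp}_r$ means that $\mathbb E\exp(\varepsilon|Z|^r)<\infty$ for some $\varepsilon>0$.

**Our only assumption on $X$ is that it is not almost surely constant.** Nonconstancy is needed only to pass from functions to coefficients (Lemma 6). For a nonzero constant, all results hold for the coefficient norm.

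Put
$$
D=d+\mu,\quad D'=d+\nu,\quad \Delta=\frac dp-s-\frac d2-\alpha,\quad n_j=2^{jD},\quad w_j=2^{-j\Delta}(j+1)^\theta .
$$
For the two priors, Properties A and A′ of [HJV] are the condition
$$
\beta,\gamma<-D'/p\quad(\beta,\gamma\le0\text{ if }p=\infty),\qquad (w_jn_j^{1/p})_j\in\ell_q. \tag{A}
$$

The best previous results for this model that I know of are those of [HJV]. For the Besov prior with $p<\infty$, they show that (A) implies:

- $f\in B$ a.s., if $\mathbb E|X|^p\log^+|X|<\infty$ (Theorem 5.1);
- $\mathbb E\|f\|_B^r<\infty$, if $\mathbb E|X|^{(1+\varepsilon)\max(p,r)}<\infty$ (Theorem 3.4);
- $\|f\|_B\in\mathrm{Exp}_r$, if $X\in\mathrm{Exp}_{\max(p,r)}$ (Theorem 3.5).

For $p=\infty$ they assume that $X$ is bounded. They prove that (A) is necessary for the coefficient norm to be finite. For $f$ itself, their necessity theorem needs a moment assumption and extra smoothness of the wavelet. For the Bernoulli prior, they prove necessity of (A) when $\mu,\nu\ge-d$, and give a different, $r$-dependent sufficient condition for finite moments.

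On $[0,1]$, with $p,q\ge1$, Bochkina [Bo] characterized membership assuming $\mathbb E|X|^p<\infty$, or, for $p=\infty$, that $|X|$ lies in an extreme value domain of attraction. Gaussian and other special laws are treated in [ASS, C+, LSS].

## 2. Results

In Theorems 1–3 and Corollary 4 we assume $\mu,\nu>-d$. This includes the Besov prior with all its parameters. When (A) holds, define
$$
u=\frac D\Delta,\qquad v=\frac{D'}{|\beta|},\qquad v_0=\frac{D'}{|\gamma|},
$$
where division by zero gives $\infty$. Then $u\le p$, and $v,v_0<p$ if $p<\infty$. Let
$$
X^*(t)=\inf\{x\ge0:\mathbb P(|X|>x)\le t\},\qquad \chi_k=2^{-k\Delta}X^*(2^{-kD})\quad(k\ge1).
$$
Define $\mathcal L=\ell_{\min(q,u)}$, except that for $q=u<\infty$ we set
$$
\mathcal L=\Big\{y:\sum_j|y_j|^u\log(e+1/|y_j|)<\infty\Big\}.
$$

**Theorem 1 (membership).** We have $f\in B$ almost surely if and only if (A) holds, $X\in L_{\max(v,v_0)}$, and the applicable condition below holds. Otherwise $f\notin B$ almost surely.

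| Case | Condition (sequences indexed by $j\ge1$) |
|---|---|
| $u<v$ | none |
| $u=v$ | $\big(j^\theta\lVert(\chi_k)_{k\ge j}\rVert_u\big)\in\mathcal L$ |
| $v<u<p$ | $(j^\theta\chi_j)\in\mathcal L$ |
| $v<u=p$ | $(j^\theta\chi_j)\in\mathcal L$ and $\big(j^\theta\lVert(\chi_k)_{k\le j}\rVert_p\big)\in\ell_q$ |

For $\theta=0$ and $q\ne u$, the third row says that $X$ lies in the Lorentz space $L_{u,\min(q,u)}$.

For example, suppose $\mathbb P(|X|>x)\asymp x^{-\tau}$ at infinity, as for Cauchy, Student and non-Gaussian stable laws. Then $\chi_k\asymp2^{kD(1/\tau-1/u)}$ for large $k$. So $f\in B$ a.s. exactly when (A) holds, $\max(v,v_0)<\tau$, and one of the following holds:

- $u<\tau$;
- $u=\tau<p$ and $\theta<-1/\min(q,\tau)$;
- $u=\tau=p$ and $\theta<-1/p-1/q$.

**Theorem 2 (moments).** Suppose $f\in B$ a.s., and let $\bar u=\max(u,v,v_0)$. If $r<\bar u$, then $\mathbb E\|f\|_B^r<\infty$. If $r\ge\bar u$, then
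$$
\mathbb E\|f\|_B^r<\infty\iff\mathbb E\big[|X|^r\,\Theta(\log(e+|X|))\big]<\infty,
$$
where, with $[\,\cdot\,]$ denoting an indicator,
$$
\Theta(T)=T^{[v_0=r]}+T^{[v=r]}\Big(\sum_{1\le j\le T}j^{\theta r}\Big)^{[u=r]}.
$$

For the next theorem, put
$$
c_i=w_j\omega_i^{\beta_j},\qquad \langle i\rangle=1+j+\lfloor\log_2\omega_i\rfloor,\qquad I(x)=-\log\mathbb P(|X|\ge x),
$$
and let $\|y\|=\big\|\big(\|(y_i)_{i\in J_j}\|_p\big)_{j\ge0}\big\|_q$ for $y\in\mathbb R^J$.

**Theorem 3 (exponential moments).** Suppose $f\in B$ a.s., and let $b_*=\min(\Delta,-\beta,-\gamma)$.

1. If $b_*>d/p-d/r$, then $\|f\|_B\in\mathrm{Exp}_r$ if and only if $X\in\mathrm{Exp}_r$. The Besov prior always falls in this case.
2. If $b_*<d/p-d/r$, then $\|f\|_B\notin\mathrm{Exp}_r$, even for bounded $X$.
3. In all cases, including equality, $\|f\|_B\in\mathrm{Exp}_r$ if and only if there is $C$ such that
$$
\|(c_ix_i\mathbf 1_{i\in F})_i\|^r\le C\sum_{i\in F}\big(\langle i\rangle+I(x_i)\big)\quad\text{for all finite }F\subset J\text{ and all }x_i\ge0. \tag{V}
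$$

These theorems give the optimal hypotheses in the results of [HJV].

**Corollary 4.** Let $p<\infty$.

1. If $\mathbb E|X|^p<\infty$, then $f\in B$ a.s. if and only if (A) holds.
2. Assume $\mathbb E|X|^{\max(p,r)}<\infty$ if $r\ne p$, and $\mathbb E|X|^p\log^+|X|<\infty$ if $r=p$. Then $\mathbb E\|f\|_B^r<\infty$ if and only if (A) holds.
3. For the Besov prior, $\|f\|_B\in\mathrm{Exp}_r$ if and only if (A) holds and $X\in\mathrm{Exp}_r$.

When (A) holds with $u=p$, $\theta=0$ and $q=\infty$, the hypotheses on $X$ in parts 1 and 2 are also necessary.

Part 1 is the analogue on $\mathbb R^d$ of Bochkina's result.

Finally, we give a less explicit criterion that is valid for all $\mu,\nu\le0$. For $b\in\{\beta,\gamma\}$ let
$$
H_b(x)=\int_1^\infty\mathbb P(\omega^b|X|>x)\,\omega^{D'-1}d\omega,\qquad h_b(t)=\inf\{x>0:H_b(x)\le t\},
$$
and put
$$
g_j(t)=w_jh_{\beta_j}(t/n_j)\quad(t>0),\qquad z_j=\|g_j\|_{L_p(1,\infty)},\qquad Y_i=c_i\lambda_i|\xi_i|.
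$$
Consider the condition
$$
\text{every }g_j\text{ is finite-valued, and }\ \sum_j\int_0^1\varphi(g_j(t))\,dt<\infty. \tag{M$_q$}
$$
Here $\varphi(x)=\min(1,x)^q$ if $q<\infty$. If $q=\infty$, we require the condition with $\varphi=\mathbf 1_{(K,\infty)}$ for some $K>0$.

**Theorem 5.** Let $\mu,\nu\le0$. If $p<\infty=q$ and $\Delta=D=\theta=0$, then $f\notin B$ a.s. In every other case,
$$
f\in B\text{ a.s.}\iff(\mathrm M_q)\text{ holds and }(z_j)\in\ell_q .
$$
If $f\in B$ a.s., then $\mathbb E\|f\|_B^r<\infty$ if and only if $\sum_i\mathbb E[Y_i^r;Y_i>K]<\infty$ for some $K$.

**Sources of ideas.** Splitting a rearrangement at $t=1$ follows Johnson and Schechtman [JS]. Proposition 7(c) is Hoffmann-Jørgensen's argument [Ho]. A trichotomy like that between $q<u$, $q=u$ and $q>u$ occurs in the $(p,q)$-type strong laws of [LQR, Th].

## 3. Reduction to coefficients

We use the wavelet theorem [Tr, Theorem 1.26] in the following form. If $\|(2^{j(s+d/2-d/p)}a_i)_i\|$ is finite, then $\sum a_i\Psi_i$ converges unconditionally in $\mathcal S'$, and the $B$-norm of its sum is comparable to this quantity. For our series the quantity is $\|Y\|$.

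Unconditional convergence means that $\sum|a_i\langle\Psi_i,\phi\rangle|<\infty$ for all $\phi\in\mathcal S$. By Banach–Steinhaus, this amounts to a bound by a multiple of one Schwartz norm, which can be tested on a countable dense set. It follows that $\|f\|_B$ is measurable.

As [HJV] point out, the wavelet theorem alone does not show that $f\in B$ forces $\|Y\|<\infty$. We obtain this from independence.

**Lemma 6.** The quantities $\|f\|_B$ and $\|Y\|$ are either both a.s. infinite, or both a.s. finite and comparable with deterministic constants.

*Proof.* Each $\Psi_i$ lies in $B$, so finiteness of either quantity is a tail event. It therefore suffices to assume $\|f\|_B<\infty$ a.s. and prove $\|Y\|<\infty$ a.s.

Let $\eta_i=\lambda_i\xi_i$, and let $\eta'$ be an independent copy of $\eta$. For finite $F\subset J$, form $f^F$ by replacing $\eta_i$ with $\eta_i'$ for $i\in F$. Then $f^F$ has the law of $f$, and $f-f^F$ is a finite wavelet sum. Hence, with $C$ independent of $F$,
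$$
\mathbb P\big(\|(c_i(\eta_i-\eta_i')\mathbf 1_{i\in F})\|>Cx\big)\le2\,\mathbb P(\|f\|_B>x).
$$
Letting $F\uparrow J$ and then $x\to\infty$ gives $\|(c_i(\eta_i-\eta'_i))\|<\infty$ a.s.

There is an integer $N$ such that
$$
\mathbb P(|x-X|\ge|x|/N)\ge1/N\qquad\text{for all }x\in\mathbb R.
$$
Indeed, take two disjoint compact intervals charged by $X$. The distance from $x$ to the farther one is at least a constant times $1+|x|$. The same inequality then holds for every $\eta_i'$, because $|x-0|=|x|$.

Conditionally on $\eta$, the independent variables $|\eta_i-\eta_i'|$ thus stochastically dominate $|\eta_i|\delta_i/N$, where the $\delta_i$ are independent Bernoulli$(1/N)$ variables. So $\|(Y_i\delta_i)\|<\infty$ a.s. Now colour $J$ independently and uniformly with $N$ colours. The restriction of $Y$ to each colour has finite norm a.s., and hence so does $Y$. ∎

For functions on $(0,\infty)$, write $\Lambda\approx\Lambda'$ if $C^{-1}\Lambda'(Cx)\le\Lambda(x)\le C\Lambda'(x/C)$ for all $x$. Put
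$$
S_j=\|(Y_i)_{i\in J_j}\|_p,\qquad M_j=\sup_{i\in J_j}Y_i,\qquad\Lambda_j(x)=\sum_{i\in J_j}\mathbb P(Y_i>x).
$$
For $j,l\ge0$, the *shell* $\sigma=(j,l)$ is the set $\{i\in J_j:2^l\le\omega_i<2^{l+1}\}$. On it, $\langle i\rangle$ equals $\langle\sigma\rangle:=1+j+l$, and
$$
\#\sigma\asymp2^{(j+l)d},\qquad\sum_{i\in\sigma}\varrho_i\asymp N_\sigma:=2^{jD+lD'},\qquad c_i\asymp c_\sigma:=w_j2^{l\beta_j}. \tag{1}
$$
Summing over $l$ gives, uniformly in $j$,
$$
\Lambda_j(x)\approx n_jH_{\beta_j}(x/w_j)=|\{t>0:g_j(t)>x\}|. \tag{2}
$$

## 4. Independent arrays

We use three standard facts about independent, finite, nonnegative variables $Z_n$.

- **(F1)** $\sum Z_n<\infty$ a.s. if and only if $\sum\mathbb E\min(1,Z_n)<\infty$ [Ka, Proposition 5.14].
- **(F2)** $\mathbb P(\sup Z_n>x)\asymp\min\big(1,\sum\mathbb P(Z_n>x)\big)$, with absolute constants.
- **(F3)** If all $Z_n\le1$ and $T=\sum Z_n$, then $\mathbb Ee^T\le e^{2\mathbb ET}$ and $\mathbb Ee^{-T}\le e^{-\mathbb ET/2}$. This follows from $e^x\le1+2x$ and $e^{-x}\le1-x/2$ on $[0,1]$.

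**Proposition 7.** Let $(Y_i)_{i\in J}$ be any independent, finite, nonnegative variables. Let $g_j$ be nonincreasing functions with $\Lambda_j(x)\approx|\{g_j>x\}|$, with a constant $C_0\ge1$ independent of $j$. Put $z_j=\|g_j\|_{L_p(1,\infty)}$.

(a) $(M_j)\in\ell_q$ a.s. if and only if $(\mathrm M_q)$ holds. In that case $(g_j(1))\in\ell_q$.

(b) Suppose $p<\infty$ and $(\mathrm M_{q'})$ holds for some finite $q'\le q$. Then $\|Y\|<\infty$ a.s. if and only if $(z_j)\in\ell_q$.

(c) Suppose $\|Y\|<\infty$ a.s. Then $\mathbb E\|Y\|^r<\infty$ if and only if $\sum_i\mathbb E[Y_i^r;Y_i>K]<\infty$ for some $K$.

*Proof.* (a) By (F2),
$$
\mathbb P(M_j>x)\approx|\{t\in(0,1):g_j(t)>x\}|.
$$
So $M_j<\infty$ a.s. exactly when $g_j$ is finite-valued. For $q<\infty$ we also get $\mathbb E\min(1,M_j)^q\asymp\int_0^1\min(1,g_j)^q$, and (F1) applies. For $q=\infty$ use the two Borel–Cantelli lemmas. The last assertion holds because $g_j\ge g_j(1)$ on $(0,1)$.

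(b) Put $\tau_j=C_0g_j(1)+2^{-j}$. Then $(\tau_j)\in\ell_{q'}$ and $\Lambda_j(\tau_j)\le C_0$. Define
$$
T_j=\sum_{i\in J_j}\min(Y_i,\tau_j)^p,\qquad R_j=\#\{i\in J_j:Y_i>\tau_j\},
$$
so that
$$
T_j\le S_j^p\le T_j+R_jM_j^p. \tag{3}
$$

First consider the last term. By (F3), each moment of $R_j$ is bounded uniformly in $j$. If $R_j\ge1$, then $M_j$ is attained at some $i$ with $Y_i>\tau_j$. For each fixed $i$, the number of exceedances at the other indices is independent of $Y_i$ and at most $R_j$. Therefore
$$
\begin{aligned}
\mathbb E\big[R_j^{q'/p}\min(1,M_j)^{q'}\big]
&\le\mathbb E(1+R_j)^{q'/p}\sum_{i\in J_j}\mathbb E[\min(1,Y_i)^{q'};Y_i>\tau_j]\\
&\lesssim\int_0^1x^{q'-1}\min(1,\Lambda_j(x))\,dx\asymp\mathbb E\min(1,M_j)^{q'}.
\end{aligned}
$$
By (a) and (F1), the right side is summable and $M_j\to0$ a.s. Hence $(R_j^{1/p}M_j)\in\ell_{q'}\subset\ell_q$ a.s.

Next,
$$
\mathbb ET_j=\int_0^{\tau_j}px^{p-1}\Lambda_j(x)\,dx\asymp\int_0^\infty\min(g_j,\tau_j)^p\,dt,
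$$
and so
$$
z_j^p\lesssim\mathbb ET_j\lesssim\tau_j^p+z_j^p. \tag{4}
$$
If some $\mathbb ET_j$ is infinite, then $T_j=\infty$ a.s. by (F3), and both sides of the equivalence fail. Otherwise, apply (F3) and Markov's inequality to $T_j/\tau_j^p$. This gives variables $\zeta_j\ge0$ with $\mathbb P(\zeta_j>x)\le2e^{-x}$ and
$$
\tfrac12\mathbb ET_j-\tau_j^p\zeta_j\le T_j\le2\mathbb ET_j+\tau_j^p\zeta_j. \tag{5}
$$
Since $\mathbb E\sum_j(\tau_j\zeta_j^{1/p})^{q'}<\infty$, the claim follows from (3), (4) and (5).

(c) Let $\kappa=\min(1,p,q)$, so that $\|\cdot\|^\kappa$ is subadditive. Put $U=\|Y\|^\kappa$, $M=\sup_iY_i^\kappa$ and $\rho=r/\kappa$. Enumerate $J$, and stop when the $\kappa$-th power of the norm of the initial segment first exceeds $t$. On $\{U>3t,\ M\le t\}$, the corresponding quantity for the remaining coordinates also exceeds $t$. Independence gives
$$
\mathbb P(U>3t)\le\mathbb P(M>t)+\mathbb P(U>t)^2.
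$$
Choose $t_0$ with $\mathbb P(U>t_0)\le3^{-\rho}/2$. Integrating against $\rho t^{\rho-1}dt$ over $(0,T)$ yields
$$
\tfrac12\,3^{-\rho}\,\mathbb E\min(U,T)^\rho\le t_0^\rho+\mathbb EM^\rho .
$$
As $M\le U$, we conclude that $\mathbb E\|Y\|^r<\infty$ if and only if $\mathbb E\sup_iY_i^r<\infty$.

Let $\Lambda=\sum_j\Lambda_j$. By (F2), $\Lambda(K)\le1$ for large $K$. For such $K$, the moment $\mathbb E\sup_iY_i^r$ is finite if and only if $\int_K^\infty x^{r-1}\Lambda(x)\,dx<\infty$. This is the stated condition. ∎

## 5. Proof of Theorem 5

The proof uses only that $h_b$ is nonincreasing and that $|\{h_b>x\}|\approx H_b(x)$. So the theorem remains true with $h_b$ replaced by any such function. We use this in Section 6.

By Lemma 6 we may work with $\|Y\|$, and by (2) Proposition 7 applies. Part (c) gives the moment statement. If $p=\infty$, part (a) gives the membership statement, since $S_j=M_j$ and $z_j\le g_j(1)$. If $p,q<\infty$, use (a), the inequality $M_j\le S_j$, and (b) with $q'=q$.

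Now let $p<\infty=q$. Choose $\varepsilon>0$ with $\mathbb P(|X|\ge\varepsilon)>0$. Let $V_j$ count the indices in the shell $(j,0)$ with $\lambda_i|\xi_i|\ge\varepsilon$. Then $\operatorname{Var}V_j\le\mathbb EV_j\asymp n_j$ and $S_j\gtrsim w_jV_j^{1/p}$.

- If $\Delta=0<D$, then $S_j\to\infty$ in probability. Also $z_j\gtrsim w_jn_j^{1/p}\to\infty$. Both sides of the equivalence fail.
- If $\Delta=D=\theta=0$, the independent variables $V_j$ dominate binomial variables that converge in law to a nonzero Poisson variable. By Borel–Cantelli, $\sup_jV_j=\infty$ a.s. This proves the exceptional case.

In the remaining cases, suppose that either side of the equivalence holds. We show that $(\mathrm M_{q'})$ holds for some finite $q'$. Part (b) then finishes the proof.

Either side implies $(\mathrm M_\infty)$ and $z_1<\infty$. For the probabilistic side, use (a), and apply (b) to the single row $J_1$. Put
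$$
H(x)=|\{h_\beta>x\}|,\qquad G(x)=\sum_{j\ge1}n_jH(x/w_j)=\sum_{j\ge1}|\{g_j>x\}|.
$$
Then $G(K)<\infty$ for some $K\ge1$, and $H(x)\lesssim1+x^{-p}$. It suffices to prove $G(x)\lesssim x^{-N}$ on $(0,K]$ for some $N$, because then for $q'>N$
$$
\sum_{j\ge1}\int_0^1\min(1,g_j)^{q'}dt\le\int_0^1q'x^{q'-1}G(x)\,dx<\infty .
$$

If $\Delta=0>D$, then $G(x)\lesssim\sum_jn_j(1+w_j^px^{-p})\lesssim x^{-p}$ on $(0,K]$. Otherwise, fix a large integer $k$ and put
$$
\pi(j)=\begin{cases}j-k,&\Delta>0,\\ j+k,&\Delta<0,\\ \lfloor j/k\rfloor,&\Delta=D=0,\ \theta<0,\\ kj,&\Delta=D=0,\ \theta>0.\end{cases}
$$
This map has bounded multiplicity. For large $j$ it satisfies $w_{\pi(j)}\ge2w_j$ and $n_{\pi(j)}\asymp n_j$. Using the bound on $H$ for the finitely many other $j$, we get
$$
G(x/2)\le C\,(G(x)+x^{-p})\qquad(0<x\le K).
$$
Iterating from $x=K$ gives the polynomial bound. ∎

## 6. Proof of Theorem 1

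Now $D,D'>0$. If $\beta>0$ or $\gamma>0$, the corresponding $H_b$ is identically infinite, so both $(\mathrm M_q)$ and (A) fail. Assume $\beta,\gamma\le0$.

**Step 1: computing $h_\beta$.** For $t>0$ let
$$
Q(t)=\Big(\frac1t\int_0^t(X^*)^v\Big)^{1/v},
$$
with $Q\equiv\|X\|_\infty$ if $v=\infty$. This function is nonincreasing. For $v<\infty$,
$$
D'H_\beta(x)=\mathbb E\big((|X|/x)^v-1\big)_+=\sup_{t>0}\,t\big((Q(t)/x)^v-1\big)_+ .
$$
If $Q(t)>2^{1/v}x$, the supremum is at least $t$. If $Q(t_0)\le x$, it is at most $t_0$, because $tQ(t)^v$ is nondecreasing. Hence $H_\beta(x)\approx|\{Q>x\}|$. For $v=\infty$ these two functions are equal. So we may replace $h_\beta$ by $Q$, and $h_\gamma$ by its analogue with $v_0$.

For $t\ge1$ we have $Q(t)=\|X\|_vt^{-1/v}$. Thus all $z_j$ are finite exactly when $X\in L_{\max(v,v_0)}$ and the conditions on $\beta,\gamma$ in (A) hold. Moreover, for $j\ge1$,
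$$
z_j=w_jn_j^{1/p}\|Q\|_{L_p(1/n_j,\infty)}\gtrsim w_jn_j^{1/p}.
$$
So (A) and $X\in L_{\max(v,v_0)}$ are necessary. Assume both from now on. For $j\ge1$ put
$$
\bar\chi_j=2^{-j\Delta}Q(1/n_j),\qquad y_j=w_jQ(1/n_j)\asymp j^\theta\bar\chi_j .
$$

**Step 2: $(\mathrm M_q)$ is equivalent to $y\in\mathcal L$.** Split $(0,1)$ at the points $2^{-lD}$, $l\ge1$. By monotonicity,
$$
\sum_{j\ge1}\int_0^1\varphi(g_j)\,dt\asymp\sum_{k\ge1}\sum_{l=0}^{k-1}2^{-lD}\varphi\Big(\frac{w_{k-l}}{w_k}\,y_k\Big).
$$
Since $\varphi\le1$, the terms with $l>k/2$ always have a finite sum. For $l\le k/2$ we have $w_{k-l}/w_k\asymp2^{lD/u}$. Therefore $(\mathrm M_q)$ is equivalent to
$$
\sum_k\Phi(y_k)<\infty,\qquad\Phi(x)=\sum_{l\ge0}2^{-lD}\varphi(2^{lD/u}x),
$$
for some $K$ if $q=\infty$.

If $u=\infty$, then $\Phi\asymp\varphi$, and the condition is $y\in\ell_q$. If $u<\infty=q$, then $\Phi(x)\asymp\min(1,x/K)^u$. If $u,q<\infty$, then $\Phi\asymp1$ on $[1,\infty)$. For $x\le1$, splitting the sum where $2^{lD/u}x$ reaches $1$ gives
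$$
\Phi(x)\asymp\begin{cases}x^q,&q<u,\\ x^u\log(e+1/x),&q=u,\\ x^u,&q>u.\end{cases}
$$
This proves the claim. By Theorem 5,
$$
f\in B\text{ a.s.}\iff y\in\mathcal L\ \text{ and }\ z\in\ell_q. \tag{6}
$$

**Step 3: discretization.** Split the integrals defining $Q$ and $z_j$ at the points $1/n_k$. This gives
$$
\bar\chi_j\asymp\big\|\big(2^{-(k-j)D(1/v-1/u)}\chi_k\big)_{k\ge j}\big\|_v, \tag{7}
$$
$$
z_j\asymp j^\theta\big\|\big(2^{-(j-k)D(1/u-1/p)}\bar\chi_k\big)_{1\le k\le j}\big\|_p. \tag{8}
$$
For (7) we used the monotonicity of $X^*$. For (8) we used that $Q$ varies by a bounded factor on each $[1/n_k,1/n_{k-1}]$, and that $\|Q\|_{L_p(1,\infty)}\asymp Q(1)$.

We need a discrete Hardy inequality. For $\varepsilon>0$, $\rho\in(0,\infty]$ and a nonnegative sequence $b$, let $(\mathsf Tb)_j=\|(2^{-\varepsilon|j-k|}b_k)_k\|_\rho$. Then
$$
(j^\theta b_j)\in\mathcal L\ \Longrightarrow\ (j^\theta(\mathsf Tb)_j)\in\mathcal L,\qquad\text{and}\qquad\|\mathsf Tb\|_p\lesssim\|b\|_p. \tag{9}
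$$
To see this, note that
$$
j^\theta(\mathsf Tb)_j\lesssim\sup_k2^{-\varepsilon|j-k|/2}k^\theta b_k .
$$
This settles the case of $\ell_\infty$. The other spaces are defined by a function $\phi(x)=x^a$ or $\phi(x)=x^a\log(e+1/x)$. Both satisfy $\phi(\delta x)\lesssim\delta^{a/2}\phi(x)$ for bounded $\delta>0$. Apply $\phi$, bound the supremum by a sum, and sum over $j$.

**Step 4: the four cases.** If $u<p$, then (8), (9) and $\mathcal L\subset\ell_q$ show that $y\in\mathcal L$ implies $z\in\ell_q$. The same holds if $p=\infty$, since then $z_j\le y_j$. So in the first three rows of the table, (6) reduces to $y\in\mathcal L$.

- If $u<v$, then $y_j\le w_jn_j^{1/v}\|X\|_v$ decays geometrically, so $y\in\mathcal L$.
- If $u=v$, then (7) gives the second row.
- If $v<u$, then (7) and (9) show that $y\in\mathcal L$ if and only if $(j^\theta\chi_j)\in\mathcal L$. This gives the third row and the first condition of the fourth.

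Finally let $v<u=p$. For $k\le j$, split the norm in formula (7) for $\bar\chi_k$ at the index $j$. With $\varepsilon=D(1/v-1/u)$ and $\rho=v$, we get
$$
\bar\chi_k\lesssim(\mathsf T(\chi\mathbf 1_{[1,j]}))_k+2^{-\varepsilon(j-k)}\bar\chi_j .
$$
By (8) and (9),
$$
j^\theta\|(\chi_k)_{k\le j}\|_p\lesssim z_j\lesssim j^\theta\|(\chi_k)_{k\le j}\|_p+y_j .
$$
Together with (6), this gives the fourth row. The zero–one statement is part of Lemma 6. ∎

## 7. Proof of Theorem 3

By Theorem 1, (A) holds. For the Besov prior it gives $b_*\ge d/p$, so that prior falls in case 1. Note also that $X\in\mathrm{Exp}_r$ if and only if $x^r\lesssim1+I(x)$ for $x\ge0$.

### Part 3 implies parts 1 and 2

Taking $F$ to be a single index in (V) gives $X\in\mathrm{Exp}_r$. Taking $F$ to be a shell, with all $x_i$ equal to a fixed $x>0$ such that $I(x)<\infty$, gives
$$
c_\sigma2^{(j+l)(d/p-d/r)}\lesssim\langle\sigma\rangle^{1/r}.
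$$
Letting $j$ or $l$ tend to infinity along the shells $(j,0)$, $(1,l)$ and $(0,l)$ yields $b_*\ge d/p-d/r$.

Conversely, suppose $X\in\mathrm{Exp}_r$ and $b_*>d/p-d/r$. Then $\|(c_ix_i)\|\lesssim\|x\|_r$, which implies (V). For $p=\infty$ this bound holds because $\|(c_i)\|<\infty$ by (A). For $p<\infty$, (A) gives $b_*>0$. Hence $c_\sigma(\#\sigma)^{(1/p-1/r)_+}$ decays geometrically in $j+l$, and the bound follows from Hölder's inequality on each shell.

### Necessity of (V)

For nonempty finite $F$, the event $\{\lambda_i=1\text{ and }|\xi_i|\ge x_i\text{ for all }i\in F\}$ has probability at least
$$
\exp\Big(-C\sum_{i\in F}(\langle i\rangle+I(x_i))\Big).
$$
On this event $\|Y\|\ge\|(c_ix_i\mathbf 1_{i\in F})\|$. If $\|Y\|\in\mathrm{Exp}_r$, Markov's inequality gives (V). The additive constant is absorbed because the sum is at least $1$.

### Sufficiency of (V)

By monotone convergence, (V) extends to infinite $F$. We split $Y$ into finitely many parts whose norms lie in $\mathrm{Exp}_r$.

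We use the following observation twice. Let $Z_n\ge0$ be independent, with $\mathbb P(Z_n>t)\le e^{-t}$ for $t\ge t_n$, where $\sum e^{-t_n/2}<\infty$. Integration of the tails gives
$$
\mathbb E\exp\Big(\frac12\sum_nZ_n\mathbf 1_{Z_n>t_n}\Big)\le\prod_n(1+2e^{-t_n/2})<\infty. \tag{10}
$$

**Step 1: unusually large values.** Put $I_i=I(|\xi_i|)$. By the definition of $I$, we have $\mathbb P(I_i>t)\le e^{-t}$. Let $F_1=\{i:I_i>2d\langle i\rangle\}$. By (1), $\sum_ie^{-d\langle i\rangle}<\infty$. By (V),
$$
\|Y\mathbf 1_{F_1}\|^r\lesssim\sum_{i\in F_1}I_i,
$$
so (10) gives $\|Y\mathbf 1_{F_1}\|\in\mathrm{Exp}_r$. For $i\notin F_1$ we have
$$
|\xi_i|\lesssim\langle i\rangle^{1/r},\qquad|\xi_i|\le X^*(e^{-3d\langle i\rangle}). \tag{11}
$$
The second bound holds because $x>X^*(t)$ implies $I(x)\ge\log(1/t)$.

**Step 2: the case $p=\infty$.** We show that $\|Y\mathbf 1_{J\setminus F_1}\|$ is bounded by a constant. If $X$ is bounded, this follows from (A). Otherwise Theorem 1 gives $\beta,\gamma<0$. If $\Delta>0$, the first bound in (11) suffices.

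If $\Delta=0$, Theorem 1 gives $(j^\theta\chi_j)\in\ell_q$, where $\chi_j=X^*(2^{-jD})$. By the first bound in (11), the shells with $l\ge j$ contribute a geometrically decaying amount to $S_j$. By the second bound, the shells with $l<j$ contribute at most $w_jX^*(e^{-6dj})\lesssim(kj)^\theta\chi_{kj}$, for a fixed large integer $k$. Both sequences are in $\ell_q$.

From now on let $p<\infty$.

**Step 3: shells with unusually many active indices.** Put
$$
\eta=\tfrac12\min(D,D'),\qquad\varepsilon=\frac{\eta p}{2r},\qquad R_\sigma=\sum_{i\in\sigma}\lambda_i,\qquad T_\sigma=\sum_{i\in\sigma\setminus F_1}\lambda_i|\xi_i|^p .
$$
Note that $N_\sigma\ge2^{2\eta(\langle\sigma\rangle-1)}$. Choose $C_1$ such that $\mathbb ER_\sigma$ and $\mathbb ET_\sigma$ are at most $C_1N_\sigma$, and each summand of $T_\sigma$ is at most $C_1\langle\sigma\rangle^{p/r}$.

Call $\sigma$ *crowded* if $R_\sigma>\rho_\sigma:=3C_1N_\sigma2^{\varepsilon\langle\sigma\rangle}$. For $t\ge\rho_\sigma$, Chernoff's bound gives
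$$
\mathbb P(R_\sigma>t)\le(e\,\mathbb ER_\sigma/t)^t\le2^{-\varepsilon\langle\sigma\rangle t}.
$$
Thus (10) applies to $Z_\sigma=\varepsilon(\log2)\langle\sigma\rangle R_\sigma$, with thresholds $\varepsilon(\log2)\langle\sigma\rangle\rho_\sigma$.

Let $F_2$ consist of the $i\notin F_1$ that lie in crowded shells and have $\lambda_i=1$. By (V),
$$
\|Y\mathbf 1_{F_2}\|^r\lesssim\sum_{\sigma\text{ crowded}}\langle\sigma\rangle R_\sigma .
$$
Hence $\|Y\mathbf 1_{F_2}\|\in\mathrm{Exp}_r$.

**Step 4: the remaining shells.** The norm of what remains is comparable to the $\ell_q(\ell_p)$ norm of the numbers $c_\sigma T_\sigma^{1/p}$ over the uncrowded shells, with inner index $l$.

Call $\sigma$ *heavy* if $T_\sigma>3C_1N_\sigma$. By (A), the array
$$
c_\sigma N_\sigma^{1/p}=w_jn_j^{1/p}2^{l(\beta_j+D'/p)}
$$
lies in $\ell_q(\ell_p)$. So the shells that are not heavy contribute at most a constant.

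By (F3), $\mathbb P(\sigma\text{ is heavy})\le\exp(-N_\sigma\langle\sigma\rangle^{-p/r})$. Let $L$ be the supremum of $\langle\sigma\rangle$ over the heavy shells, with $L=0$ if there are none. Exactly $k$ shells have $\langle\sigma\rangle=k$, so
$$
\mathbb P(L\ge n)\le\sum_{k\ge n}k\exp\big(-2^{2\eta(k-1)}k^{-p/r}\big)\lesssim\exp(-2^{\eta n}).
$$
Thus $2^{\eta L/r}\in\mathrm{Exp}_r$.

An uncrowded shell has $T_\sigma\le C_1\langle\sigma\rangle^{p/r}\rho_\sigma$, and hence
$$
c_\sigma T_\sigma^{1/p}\lesssim\langle\sigma\rangle^{1/r}2^{\varepsilon\langle\sigma\rangle/p}.
$$
There are at most $L^2$ heavy shells. The heavy uncrowded shells therefore contribute at most a constant times $2^{2\varepsilon L/p}=2^{\eta L/r}$. This completes the proof. ∎

## 8. Proofs of Theorem 2 and Corollary 4

*Proof of Theorem 2.* First suppose $\bar u=\infty$, which forces $p=\infty$. By Theorem 1, either $X$ is bounded or $X^*(2^{-jD})\lesssim j^{|\theta|}$. In both cases $X\in\mathrm{Exp}_{r'}$ for some $r'>0$. By Theorem 3(1), all moments of $\|f\|_B$ are finite.

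Now let $\bar u<\infty$, so that $\Delta>0$ and $\beta,\gamma<0$. For $a\ge0$ put
$$
W_a(x)=\sum_{i:\,c_ix>1}\varrho_ic_i^a .
$$
This function is finite, nondecreasing, and zero near $0$. We have
$$
\sum_i\mathbb E[Y_i^r;Y_i>K]=\mathbb E\big[|X|^rW_r(|X|/K)\big]. \tag{12}
$$
By Theorem 5, we must decide whether (12) is finite for some $K$.

**The case $r\ge\bar u$.** By (1), the sum of $\varrho_ic_i^r$ over the shell $(j,l)$ is comparable to
$$
2^{l|\gamma|(v_0-r)}\quad(j=0),\qquad j^{\theta r}\,2^{j\Delta(u-r)}\,2^{l|\beta|(v-r)}\quad(j\ge1).
$$
For large $x$, the set $\{i:c_ix>1\}$ contains all shells with $j,l\le C^{-1}\log x$, and meets only shells with $j,l\le C\log x$. Summing over these two squares gives $W_r(x)\asymp\Theta(\log x)$. Since $\Theta(2T)\asymp\Theta(T)$, the claim follows.

**The case $r<\bar u$.** By (1), a scale $j\ge1$ contributes nothing to $W_0(x)$ if $w_jx\le1$. It always contributes $O(n_j(w_jx)^v)$, and this is the exact order if $w_jx\ge2^{|\beta|}$. Scale $0$ contributes an amount comparable to $x^{v_0}$ for large $x$. Hence, for large $x$,
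$$
W_0(x)\asymp x^{v_0}+x^v\sum_{1\le j\le j(x)}j^{\theta v}2^{j\Delta(u-v)},\qquad\text{where }2^{\Delta j(x)}\asymp x(\log x)^\theta .
$$
The second term is comparable to
$$
x^v\ \ (u<v),\qquad x^v\sum_{1\le j\le\log x}j^{\theta v}\ \ (u=v),\qquad x^u(\log x)^{\theta u}\ \ (u>v).
$$
So $W_0(x)$ is comparable to $x^{\bar u}$ times a slowly varying function. Fix $r<r'<\bar u$. Then $W_0(2^{-k}x)\lesssim2^{-kr'}W_0(x)$ for large $x$ and all $k\ge0$. Grouping the indices according to $2^k<c_ix\le2^{k+1}$ gives
$$
x^rW_r(x)\le\sum_{k\ge0}2^{(k+1)r}W_0(2^{-k}x)\lesssim W_0(x).
$$
Thus (12) is at most a constant times
$$
1+\mathbb EW_0(|X|/K)=1+\sum_i\mathbb P(Y_i>K).
$$
Since $\sup_iY_i<\infty$ a.s., (F2) shows that this is finite for large $K$. ∎

*Proof of Corollary 4.* Condition (A) is always necessary by Theorem 1, so assume it.

1. We have $X\in L_p$ if and only if $(2^{-kD/p}X^*(2^{-kD}))_k\in\ell_p$. Suppose this holds. Then $X\in L_{\max(v,v_0)}$. If $u<p$, then $\chi_k$ decays geometrically, and the condition in the table holds.

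   If $u=p$, then $\chi\in\ell_p$, and $(j^\theta)\in\ell_q$ by (A). This gives the second condition of the fourth row. The first condition holds for $q>p$ because $\theta\le0$. It holds for $q\le p$ because $\theta q<-1$ implies $(j^\theta)\in\mathcal L$.

   For $u=p$, $\theta=0$ and $q=\infty$, the fourth row says exactly that $X\in L_p$.

2. Apply part 1 and Theorem 2, noting that $\bar u\le p$. For $r<p$, use that $\Theta$ grows at most polynomially. For $r>p$, the function $\Theta$ is constant. For $r=p$ we have $\Theta(T)\lesssim T$, because $v,v_0<p$, and because $\theta\le0$ if $u=p$. If $r=u=p$ and $\theta=0$, then $\Theta(T)\asymp T$. Together with part 1, this also proves the necessity claim.

3. If $X\in\mathrm{Exp}_r$, then $f\in B$ a.s. by part 1. The same is trivially true if $\|f\|_B\in\mathrm{Exp}_r$. So Theorem 3(1) gives both directions. ∎
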